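# A Lower Bound on Vector Leptoquark Pair Production at the LHC from Causality and Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pair production of vector leptoquarks without assuming a Lagrangian for their interactions with gluons. Causality and unitarity imply that, below the scale of new spin-two states, the leading-order gluon fusion cross section is at least 40/49 of the scalar leptoquark one at every energy and angle. This holds for arbitrary CP-even and CP-odd moments, contact interactions and exchanges of heavier particles. Using published 13 TeV data, we estimate that vector leptoquarks decaying only into an electron and a jet are excluded below about 1.7 TeV in all such theories.

## I. Introduction

Many theories that relate quarks to leptons contain color triplet bosons coupled to both [1]. Hadron colliders produce these leptoquarks in pairs through the strong interaction, so that a null search limits their mass even when their couplings to fermions are small. For a pointlike scalar, QCD fixes the rate. For a vector $\Phi$, the rate also depends on two anomalous gluon couplings, $\kappa_g$ and $\lambda_g$.

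Blümlein, Boos and Kryukov found that the cross section has a nonzero minimum in these two parameters [2]. Belyaev, Éboli, Funchal and Lungov used this minimum to project an absolute LHC reach of 1.8–1.9 TeV at 14 TeV with 100 fb$^{-1}$, which grows to 2.1–2.3 TeV for Yang–Mills couplings [3]. CMS applied the same prescription at 8 TeV and excluded first generation masses below about 1.15 TeV [4]. To our knowledge this is still the strongest published limit that does not fix the gluon couplings. At 13 TeV, CMS excludes masses below 2.11 TeV for $(\kappa_g,\lambda_g)=(1,0)$ and below 2.53 TeV for $(0,0)$ [5]. Phenomenological recasts also adopt specific Lagrangians [6,7]. The scalar limits are 1.71 TeV from CMS [5] and 1.8 TeV from ATLAS [8].

Even the minimum of Refs. [2,3] is model dependent. The operator $\Phi^\dagger_\mu\mathcal G^{\mu\rho}\mathcal G_{\rho\nu}\Phi^\nu$ is left out, although it has the same dimension as the $\lambda_g$ term and can cancel the dominant amplitude at threshold. Moreover, a massive vector comes with further states, such as heavy color octets [9], which can interfere destructively.

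In this work we remove this dependence. Under the hypotheses listed in Sec. II, we prove that

$$
\frac{d\hat\sigma}{d\cos\theta}(gg\to\Phi\bar\Phi)\;\ge\;\eta\,\frac{d\hat\sigma}{d\cos\theta}(gg\to S\bar S),\qquad \eta=\frac{40}{49},
\tag{1}
$$

where $S$ is a pointlike scalar leptoquark of the same mass. If no color sextet couples to the gluon–leptoquark system, then $\eta=1$. A stronger explicit form is given in Eq. (21). Turning these inequalities into mass limits requires the approximations of Sec. IV, so those limits are estimates.

Our tools come from the literature on dispersive positivity bounds [10], including its extensions to particles with spin [11,12]. The closest result we know is that of Gu, Wang and Zhang, who showed that dimension-eight operators can only increase $\sigma(e^+e^-\to\gamma\gamma)$ [13]; see also Ref. [14]. It concerns massless fermions and the leading operator. Here the particle is massive and colored, its Born amplitude contains unknown moments, and we make no expansion in operators.

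Section II defines the theories that we consider. In Sec. III we obtain the signal amplitudes and prove the bound. Section IV collects the experimental input, and Sec. V gives the mass limits and our conclusions.

## II. Models for the leptoquark interactions with gluons

The on-shell vertex of a gluon and a spin-one triplet of mass $M$ depends on the color charge and on four real moments, as for the $WW\gamma$ vertex [15]. The two CP-even moments are generated by [2]

$$
\mathcal L=-\tfrac12V^\dagger_{\mu\nu}V^{\mu\nu}+M^2\Phi^\dagger_\mu\Phi^\mu
-ig_s\Big[(1-\kappa_g)\Phi^\dagger_\mu\mathcal G^{\mu\nu}\Phi_\nu+\frac{\lambda_g}{M^2}V^\dagger_{\sigma\mu}\mathcal G^{\nu\sigma}V^\mu{}_\nu\Big],
\tag{2}
$$

with $V_{\mu\nu}=D_\mu\Phi_\nu-D_\nu\Phi_\mu$, $D_\mu=\partial_\mu-ig_st^aA^a_\mu$ and $\mathcal G=t^a\mathcal G^a$. The CP-odd moments $\tilde\kappa_g$ and $\tilde\lambda_g$ multiply the same operators with the dual field strength. For a gluon of definite helicity the dual equals $\pm i\mathcal G$. One helicity therefore couples through

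$$
\kappa=\kappa_g+i\tilde\kappa_g,\qquad \lambda=\lambda_g+i\tilde\lambda_g,\qquad \delta\equiv\lambda-\kappa,
\tag{3}
$$

and the other through the complex conjugates.

We use Eq. (2) only to parametrize the residues at the leptoquark poles. About the complete $gg\to\Phi\bar\Phi$ amplitude we assume the following, for $4M^2\le\hat s<\Lambda^2$.

- **(H1)** The amplitude is taken at order $g_s^2$, neglecting the leptoquark width and the rescattering of the produced pair.
- **(H2)** *Causality.* At fixed $\hat s$, its only dynamical singularities in $\hat t$ are the leptoquark poles and real poles or cuts at $\hat t>M^2$ and $\hat u>M^2$. The helicity amplitudes are $o(|\hat t|^2)$ at large $|\hat t|$.
- **(H3)** *Unitarity.* The absorptive parts on these cuts are given by the partial wave series of gluon–leptoquark scattering, which converges at this $\hat s$.

These are the usual hypotheses of positivity bounds at nonzero momentum transfer [11]. In theories with a mass gap, such properties are known to extend to positive momentum transfer [16]; here they are assumptions. The scale $\Lambda$ is the mass of the first new resonance or threshold with angular momentum $J\ge2$ in the $gg$ channel. Resonances of spin zero or one, including heavy gluons, are unrestricted, because they do not couple to the helicity states used below.

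## III. Signal Amplitudes and Rates

Initial states with different partons or helicities add incoherently. A lower bound can therefore be obtained from gluons of opposite helicity alone. We treat $J_z=+2$. The case $J_z=-2$ is its mirror image, with conjugate couplings.

### A. Invariant amplitudes

We set $M=1$, $x=\hat s/4$ and $\xi=\beta\cos\theta$, where $\beta$ is the leptoquark velocity. The momenta are

$$
k_{1,2}=\sqrt x\,(1,0,0,\pm1),\qquad p=(\sqrt x,\,p_T,\,0,\,\xi\sqrt x),\qquad \bar p=k_1+k_2-p,
$$

and both gluons have the polarization vector $\varepsilon=(0,1,i,0)/\sqrt2$. We define

$$
\omega=\frac{1-\hat t}{2}=x(1-\xi),\qquad \omega'=\frac{1-\hat u}{2}=x(1+\xi),\qquad
\nu=\frac1{1+p_T^2}=\frac{x}{\omega\omega'},
\tag{4}
$$

as well as $\rho=p_T/\sqrt2$ and $z=xp_T^2/\omega^2$. The mass shell condition reads $\omega^2(1+z)=x(2\omega-1)$.

Let $f_{1,2}^{\mu\nu}=k_{1,2}^\mu\varepsilon^\nu-k_{1,2}^\nu\varepsilon^\mu$, and let $e$ and $\bar e$ be the outgoing polarization vectors of $\Phi$ and $\bar\Phi$. We introduce the linear forms

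$$
\phi(e)=(pf_2e,\ \varepsilon\cdot e,\ pf_1e),\qquad
\bar\phi(\bar e)=(\bar pf_1\bar e,\ \varepsilon\cdot\bar e,\ \bar pf_2\bar e),
\tag{5}
$$

where $pfe=p_\mu f^{\mu\nu}e_\nu$. The orthonormal $\hat t$-channel helicity bases are

$$
\begin{aligned}
e_1&=\varepsilon+\rho k_1/\omega,& e_2&=k_1/\omega-p,& e_3&=\varepsilon^*+\rho k_1/\omega,\\
\bar e_1&=\varepsilon-\rho k_2/\omega,& \bar e_2&=\bar p-k_2/\omega,& \bar e_3&=\varepsilon^*-\rho k_2/\omega .
\end{aligned}
$$

In these bases $\phi_l(e_m)=\bar\phi_l(\bar e_m)=U_{lm}$, with

$$
U=\begin{pmatrix}\omega z&2x\rho/\omega&-x/\omega\\0&\rho&-1\\0&0&-\omega\end{pmatrix},\qquad
G\equiv UU^T=\begin{pmatrix}\omega'^2&\omega'&x\\\omega'&1+\rho^2&\omega\\x&\omega&\omega^2\end{pmatrix}.
\tag{6}
$$

Since $\det U=-xp_T^3/\sqrt2$, any amplitude can be written for $p_T\neq0$ as

$$
\mathcal M^{ab}_{ij}=g_s^2\,\phi(e)^T\,F^{ab}_{ij}\,\bar\phi(\bar e).
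\tag{7}
$$

Here $a,b$ are the gluon colors, $i,j$ the leptoquark colors, and each $F^{ab}_{ij}$ is a $3\times3$ matrix. In the physical region the polarization sum of $|\mathcal M|^2/g_s^4$ is

$$
\|F\|^2\equiv\mathrm{tr}\,(FGF^\dagger G),
$$

the squared Frobenius norm of $U^TFU$.

Like the Bardeen–Tung amplitudes of Compton scattering [17], $F$ has no kinematical singularities in $\hat t$. The forms (5) are polynomial in the momenta, so only $p_T=0$ needs attention. A rotation by $\pi$ about the beam shows that $F$ is even in $p_T$, which excludes a branch point.

To exclude a pole, quantize the leptoquark spins $s_z,\bar s_z$ along the beam. By angular momentum conservation, $\mathcal M$ contains a factor $p_T^{2-s_z-\bar s_z}$, while $\phi$ and $\bar\phi$ contain $p_T^{1-s_z}$ and $p_T^{1-\bar s_z}$. These factors cancel in Eq. (7). The matrices that remain have determinants proportional to $\det U/p_T^3\ne0$, so they can be inverted at $p_T=0$.

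At large $|\hat t|$ the diagonal entries of $U$ grow linearly and the others stay bounded. Hence $U^{-1}=O(1/|\hat t|)$, and (H2) gives $F\to0$. The matrix $F$ thus obeys a dispersion relation **without subtractions**.

### B. The leptoquark poles

We now evaluate the coefficient $\mathcal A$ of $g_s^2t^at^b$ that follows from Eqs. (2) and (3). Because $\varepsilon^2=\varepsilon\cdot k_{1,2}=0$, the three-gluon diagram and the commutator term in $\mathcal G$ vanish. With $q=p-k_1$, the exchange and seagull diagrams give

$$
\mathcal A=\frac{J\cdot\bar J-(q\cdot J)(q\cdot\bar J)}{2\omega}+\phi_2\bar\phi_2+\lambda\,\phi_3\bar\phi_2+\lambda^*\phi_2\bar\phi_3 .
\tag{8}
$$

The one-gluon vertex is

$$
J(e)=2\rho\,e+(\varepsilon\cdot e)\,q-(2-\kappa)\,ef_1+\lambda\big[(ef_1p)\,p-(1-\omega)\,ef_1-(e\cdot k_1)\,pf_1\big].
$$

The current $\bar J$ follows from $(p,k_1,q,\rho,\kappa,\lambda)\to(\bar p,k_2,-q,-\rho,\kappa^*,\lambda^*)$. On the basis vectors,

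$$
\begin{aligned}
J(e_1)&=2\rho e_1,\\
J(e_2)&=2\rho e_2+\rho q+(2+\delta)\omega e_1,\\
J(e_3)&=2\rho e_3-q-(2-\kappa)k_1-\lambda[(1-\omega)k_1-\omega p],\\
\bar J(\bar e_1)&=-2\rho\bar e_1,\\
\bar J(\bar e_2)&=-2\rho\bar e_2-\rho q-(2+\delta^*)\omega\bar e_1,\\
\bar J(\bar e_3)&=-2\rho\bar e_3+q-(2-\kappa^*)k_2-\lambda^*[(1-\omega)k_2-\omega\bar p].
\end{aligned}
$$

Let $h=2+\delta\omega$ and $d=2\lambda\omega-\delta-1/\omega$. Inserting the currents in Eq. (8) and using the mass shell condition, we find a Hermitian matrix with entries

$$
\begin{aligned}
\mathcal A_{11}&=\frac{\omega z^2}{x},&
\mathcal A_{22}&=\frac{z|h|^2}{2\omega}+\frac{2\rho^2}{\omega},\\
\mathcal A_{12}&=\frac{z\rho h^*}{\omega},&
\mathcal A_{23}&=\frac{x\rho\,hd^*}{\omega^2}-\frac{\rho h^*}{\omega},\\
\mathcal A_{13}&=zd^*,&
\mathcal A_{33}&=\frac{x|d|^2}{\omega}+\frac{|h|^2}{2\omega}+\frac{\omega}{x}-|\lambda|^2\omega^2 .
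\end{aligned}
\tag{9}
$$

Now define three vectors that do not depend on $\hat t$,

$$
w_1=(1,\ x\delta,\ -2x\lambda),\qquad w_2=\sqrt{x/2}\,(0,\ 2,\ \delta),\qquad w_3=(0,0,1).
\tag{10}
$$

Their images under $U^T$ are $(\omega z,\,x\rho h/\omega,\,xd)$, $\sqrt{x/2}\,(0,2\rho,-h)$ and $(0,0,-\omega)$. Comparing with Eq. (9),

$$
\mathcal A=U^T\Big[\frac{R}{x\omega}-|\lambda|^2w_3w_3^\dagger\Big]U,\qquad R=\sum_{l=1}^3w_lw_l^\dagger .
\tag{11}
$$

A residue depends only on on-shell vertices. Therefore $t^at^bR/(x\omega)$ is the $\hat t$-channel pole of $F$ in every theory. Exchanging the gluons gives the $\hat u$-channel pole $t^bt^aR'/(x\omega')$. The matrix $R'$ is built from vectors $w'_l$, obtained by conjugating the $w_l$ and reversing the order of their components.

The vectors (10) form a triangular matrix whose diagonal does not contain the anomalous couplings. This is why no choice of moments can remove the pole.

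### C. Contributions of heavier states

We write $X\succeq Y$ when $X-Y$ is positive semidefinite. We first show that the absorptive parts of $F$ are positive in this sense.

On the $\hat t$-channel cut, $\xi$ is real and $p_T$ is imaginary. Consider the antilinear map

$$
\Theta(v^0,v^1,v^2,v^3)=(-v^{0*},-v^{1*},v^{2*},v^{3*}).
$$

Its fixed vectors form a real Minkowski space, in which $q$ is timelike and $\Theta$ acts as complex conjugation. By complex Lorentz invariance we may apply unitarity in this space.

We have $\Theta k_1=-k_2$, $\Theta p=-\bar p$ and $\Theta\varepsilon=-\varepsilon$. Hence, in the Compton process $(k_1,-p)\to(-k_2,\bar p)$, the final momenta are the conjugates of the initial ones. Choose the final polarization and color vectors to be conjugate to the initial ones too.

In the rest frame of $q$, the initial state is then a complex rotation of a physical state, and the final state involves the conjugate rotation. The absorptive part takes the form

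$$
\sum_{J,m}\psi_{Jm}^\dagger\,(\mathrm{Abs}\,T^J)\,\psi_{Jm},
$$

where $\psi_{Jm}$ contains the Wigner functions of the rotation and carries the helicity and color indices. Unitarity gives $\mathrm{Abs}\,T^J\succeq0$, so the sum is nonnegative by (H3).

To express this in terms of $F$, note that Eq. (5) implies $\bar\phi(\Theta e)=-\phi(e)^*$. This sign cancels the one from $\Theta\varepsilon=-\varepsilon$, leaving $\phi^T(\mathrm{Abs}_tF)\,\phi^*\ge0$. The argument applies to any superposition of spins and colors. Thus $\mathrm{Abs}_tF\succeq0$ as a matrix in spin and color, with the color indices paired as $(ai),(bj)$. In the same way $\mathrm{Abs}_uF\succeq0$, with the pairing $(bi),(aj)$.

Next we need a color tensor that is positive in both pairings. As matrices in $(ai),(bj)$, the tensors $(t^at^b)_{ij}$ and $(t^bt^a)_{ij}$ have the eigenvalues $(\frac43,0,0)$ and $(-\frac16,-\frac12,\frac12)$ on the triplet, sextet and 15-plet. Therefore

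$$
C^{ab}_{ij}=\{t^a,t^b\}_{ij}+\tfrac12\delta^{ab}\delta_{ij}
\tag{12}
$$

has the eigenvalues $(\frac53,0,1)$. It is symmetric in $a,b$, so it is also positive in the other pairing. From the eigenvalues,

$$
\sum|C^{ab}_{ij}|^2=\frac{70}{3},\qquad \sum C^{ab*}_{ij}(t^at^b)_{ij}=\sum C^{ab*}_{ij}(t^bt^a)_{ij}=\frac{20}{3}.
$$

The spin matrix $F_C=\sum C^{ab*}_{ij}F^{ab}_{ij}$ has positive absorptive parts on both cuts. It satisfies

$$
F_C=\frac{20}{3}P+\int_1^\infty\frac{dt'}{\pi}\frac{\mathrm{Abs}_tF_C}{t'-\hat t}+\int_1^\infty\frac{du'}{\pi}\frac{\mathrm{Abs}_uF_C}{u'-\hat u},
\qquad P=\frac{R}{x\omega}+\frac{R'}{x\omega'},
\tag{13}
$$

where the integrals exclude the leptoquark poles. In pair production both denominators are positive, so that

$$
F_C\succeq\tfrac{20}{3}P\succeq0 .
\tag{14}
$$

If $X\succeq Y\succeq0$, then $\mathrm{tr}X^2-\mathrm{tr}Y^2=\mathrm{tr}(X-Y)(X+Y)\ge0$. Together with the Cauchy–Schwarz inequality in color space, this gives

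$$
\sum_{\rm colors}\|F^{ab}_{ij}\|^2\ge\frac{3}{70}\|F_C\|^2\ge\frac73\,\eta\,\|P\|^2,\qquad\eta=\frac{40}{49}.
\tag{15}
$$

If there are no sextet intermediate states, the last term of Eq. (12) can be dropped. The same steps then give $\eta=1$.

Adding $J_z=\pm2$ and averaging over the 256 initial states, we obtain

$$
\frac{d\hat\sigma}{d\cos\theta}\ge\eta\,\sigma_0\,\|P\|^2,\qquad\sigma_0=\frac{7\pi\alpha_s^2\beta}{768\,\hat s}.
\tag{16}
$$

The right-hand side depends only on the static moments. For Yang–Mills moments, $\kappa=\lambda=0$, we have $P=(2\nu/x)\,\mathrm{diag}(1,2x,1)$ and

$$
\|P\|^2=\mathcal F_{\rm YM}\equiv4\Big[\frac{16}{(1-\xi^2)^2}-\frac{16(1-\nu)}{1-\xi^2}+3(1-\nu)^2\Big].
\tag{17}
$$

As a check, subtract $2g_s^4\mathcal F_{\rm YM}$ from the helicity sum in Eq. (16) of Ref. [2]. The remainder is $8g_s^4(3+10\beta^2+3\beta^4)/(1-\xi^2)^2$, the familiar equal-helicity term of $\gamma\gamma\to W^+W^-$.

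### D. Arbitrary moments

It remains to bound $\|P\|^2$ for all complex $\delta$ and $\lambda$. Let $c_\pm=(1/\omega',0,\pm1/\omega)$. From Eq. (6),

$$
Gc_+=\big((1+\nu)\omega',\,2,\,(1+\nu)\omega\big),\qquad Gc_-=(1-\nu)(\omega',\,0,\,-\omega).
$$

The vectors $U^Tc_\pm$ are thus orthogonal, with squared norms $2(1\pm\nu)$. Consequently $\|P\|^2\ge\mu_+^2+\mu_-^2$, where

$$
\mu_\pm=\frac{(Gc_\pm)^TP\,(Gc_\pm)}{2(1\pm\nu)} .
$$

Dropping the nonnegative terms from $w_1$ and $w_1'$, we find

$$
\begin{aligned}
2(1+\nu)\mu_+&\ge2(1+\nu)^2+\frac{|4+\delta(1+\nu)\omega|^2}{2\omega}+\frac{|4+\delta(1+\nu)\omega'|^2}{2\omega'}\\
&=2(1+\nu)^2+16\nu\xi^2+x\,\Big|(1+\nu)\delta+\frac4x\Big|^2 ,
\end{aligned}
\tag{18}
$$

where we used $1/x=\nu(1-\xi^2)$. Hence $\mu_+\ge1+\nu+8\nu\xi^2/(1+\nu)$. The terms from $w_3$ and $w_3'$ alone give $\mu_-\ge1-\nu$. Since $\nu\le1$,

$$
\|P\|^2\ge\mathcal F_1\equiv2+2\nu^2+16\nu\xi^2(1+\nu\xi^2).
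\tag{19}
$$

A second bound is better at large $p_T$. By Eq. (10), $\det R=\det R'=2x$. The two pole terms of $U^TPU$ therefore have the determinants $(p_T^2/\omega)^3$ and $(p_T^2/\omega')^3$. Minkowski's determinant inequality gives

$$
\det(U^TPU)^{1/3}\ge p_T^2\Big(\frac1\omega+\frac1{\omega'}\Big)=2(1-\nu).
$$

The arithmetic–geometric mean inequality, applied to the squared eigenvalues, then yields

$$
\|P\|^2\ge\mathcal F_2\equiv12(1-\nu)^2 .
\tag{20}
$$

We conclude that every theory obeying (H1)–(H3) satisfies

$$
\boxed{\ \frac{d\hat\sigma}{d\cos\theta}(gg\to\Phi\bar\Phi)\ \ge\ \eta\,\frac{7\pi\alpha_s^2\beta}{768\,\hat s}\,\max(\mathcal F_1,\mathcal F_2)\ }
\tag{21}
$$

with $\nu=M^2/(M^2+p_T^2)$ and $\xi=\beta\cos\theta$.

The scalar cross section [2] is $\sigma_0\mathcal F_S$, where

$$
\mathcal F_S=4\big[\nu^2+(1-\nu)^2\big]\big(1+\tfrac97\xi^2\big).
\tag{22}
$$

For $\nu\ge1/3$ we use $\nu^2+(1-\nu)^2\le1$ in the $\xi^2$ term and obtain

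$$
\mathcal F_1-\mathcal F_S\ge2(3\nu-1)(1-\nu)+\big(16\nu-\tfrac{36}{7}\big)\xi^2\ge0 .
$$

For $\nu\le1/3$ we have $\nu^2\le(1-\nu)^2/4$, so that $\mathcal F_S\le\frac{80}{7}(1-\nu)^2\le\mathcal F_2$. This proves Eq. (1).

The constant $\eta$ cannot be improved using opposite helicities alone. At threshold, the moments $\kappa=3/2$ and $\lambda=-1/2$ give $\|P\|^2=\mathcal F_S=4$. The exchange of a heavy sextet scalar coupled to $\mathcal G^{\mu\nu}V_{\mu\nu}$ adds a positive multiple of $\delta^{ab}-\frac32\{t^a,t^b\}$ to the threshold amplitude $\{t^a,t^b\}$. When this multiple is $2/7$, the sum is $\frac47C$, which saturates Eq. (15).

## IV. Backgrounds and Event Selection

We take the cuts, backgrounds and scalar signal yields $N_S$ from the CMS search for two electrons and two jets, based on 138 fb$^{-1}$ at 13 TeV [5]. They are reproduced in Table I.

We treat each mass hypothesis as a counting experiment. With no observed event, the CL$_s$ method excludes $N_{95}=3.0$ signal events at 95% C.L. With one event and a background $b\simeq0.5$, the condition $e^{-N}(1+b+N)/(1+b)=0.05$ gives $N_{95}=4.4$. Interpolating $\ln(N_S/N_{95})$ linearly in the mass, we obtain a scalar limit of 1.69 TeV, close to the published 1.71 TeV.

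To apply these data to vectors we make four approximations, which are not part of the proof above.

- **(A1)** At equal production kinematics, the selection efficiency is that of a scalar. CMS also uses scalar efficiencies for vectors, and Ref. [6] found differences below 10% for benchmark couplings.
- **(A2)** QCD corrections multiply the vector and scalar gluon fusion rates by the same factor.
- **(A3)** Gluons provide a fraction $f_g=0.70$ of the scalar rate. At next-to-leading order, Ref. [18] finds $gg:q\bar q:gq=0.77:0.30:-0.07$ for $M=2$ TeV at 14 TeV, which corresponds to 1.86 TeV at 13 TeV. We assign the whole negative term to gluon fusion. The fraction is larger at lower masses.
- **(A4)** Above threshold the gluon luminosity falls as $\hat s^{-n}$, so that $\sigma\propto M^{-2n}$. The yields in Table I drop by a factor $e$ every 0.18 TeV, which corresponds to $n\simeq4$–$6$.

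Under (A4) the phase space weight factorizes as $\nu^{n-1}(1-\xi^2)^n\,d\nu\,d\xi$. The averages that we need are

$$
\langle\nu^k\rangle=\frac{n}{n+k},\qquad
\langle\xi^2\rangle=\frac1{2n+3},\qquad
\langle\xi^4\rangle=\frac{3}{(2n+3)(2n+5)},
$$

$$
\Big\langle\frac1{1-\xi^2}\Big\rangle=\frac{2n+1}{2n},\qquad
\Big\langle\frac1{(1-\xi^2)^2}\Big\rangle=\frac{4n^2-1}{4n(n-1)} .
$$

They give the ratios in Table II. We adopt $n=7$, the least favorable value listed. The region $\sqrt{\hat s}>4M$ contributes at most at the percent level, so $\Lambda\gtrsim4M$ is sufficient.

## V. Results and Conclusions

Let BR be the branching ratio into an electron and a jet. The vector leptoquark yield is then at least $r\,\mathrm{BR}^2N_S$, where

$$
r=\eta f_g\frac{\langle\mathcal F\rangle}{\langle\mathcal F_S\rangle}=
\begin{cases}0.74&\text{for arbitrary moments,}\\ 10.9&\text{for Yang–Mills moments.}\end{cases}
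\tag{23}
$$

If we discard (A4) and use only Eq. (1), the first value becomes $0.57$. Table III shows the masses at which this yield falls to $N_{95}$. For ATLAS we take the cross section limit to be constant between 1.7 and 1.8 TeV, which gives $M>(1.8+0.18\ln r)$ TeV.

An error of a factor of two in the rate would move these limits by about 0.12 TeV. To test the normalization, we applied the same procedure to the complete Yang–Mills cross section [2]. Its ratio to the scalar one averages to 28.6 in gluon fusion. In $q\bar q$ annihilation the ratio is $3+20x+4x^2$, which averages to 39.8. This gives $r\simeq32$ and a limit of 2.3 TeV, below the 2.53 TeV of CMS, so our normalization is the more conservative one.

Our analysis also bears on the minimal cross section scenario itself. By Eq. (11), the Lagrangian (2) taken alone gives

$$
F_C-\tfrac{20}{3}P=-\tfrac{20}{3}|\lambda|^2\,\mathrm{diag}(1,0,1),
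$$

which violates Eq. (14) unless $\lambda=0$. All the minima tabulated in Ref. [3] have $\lambda_g\neq0$. In a theory obeying (H1)–(H3), they must therefore be accompanied by further two-gluon interactions of size at least $g_s^2\lambda_g^2/M^4$. An analogous requirement is known for the electroweak triple gauge coupling [19]. Our bound covers any such completion.

The limits in Table III are lower than those of Ref. [5] for two fixed Lagrangians, as they must be, since they cover those models along with all the others. They can be evaded if a state with $J\ge2$ lies in the $gg$ channel near or below $2M$. This may happen when the leptoquark is a composite without a gap to the other resonances.

In summary, causality and unitarity prevent unknown interactions from hiding a vector leptoquark: its gluon fusion rate is at least 40/49 of the scalar one throughout the phase space below $\Lambda$. The minimum over two couplings used in Ref. [3] is thereby replaced by an analytic bound that requires no Lagrangian. Combined with the 13 TeV data, it raises the coupling-independent limit for BR $=1$ from about 1.15 TeV to an estimated 1.7 TeV. Since Eq. (21) does not refer to the decay, it applies to all generations and to future hadron colliders.

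## Tables

**Table I.** Scalar signal yields for BR $=1$, backgrounds and observed events, from Table 2 of Ref. [5].

| $M$ (TeV) | 1.4 | 1.5 | 1.6 | 1.7 | 1.8 | 1.9 | 2.0 | 2.1 | 2.2 | 2.3 | 2.4 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $N_S$ | 21.3 | 12.4 | 6.96 | 4.14 | 2.37 | 1.35 | 0.783 | 0.446 | 0.251 | 0.143 | 0.082 |
| background | 0.58 | 0.67 | 0.42 | 0.48 | 0.50 | 0.53 | 0.47 | 0.47 | 0.44 | 0.45 | 0.45 |
| observed | 0 | 0 | 0 | 1 | 1 | 1 | 1 | 1 | 1 | 1 | 0 |

**Table II.** Luminosity averages of the bounds (19) and (17), relative to scalar gluon fusion.

| $n$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| $\langle\mathcal F_1\rangle/\langle\mathcal F_S\rangle$ | 1.44 | 1.38 | 1.34 | 1.30 |
| $\langle\mathcal F_{\rm YM}\rangle/\langle\mathcal F_S\rangle$ | 21.5 | 20.3 | 19.6 | 19.1 |

**Table III.** Estimated 95% C.L. lower limits on the vector leptoquark mass, in TeV. Both columns allow any further interactions compatible with (H1)–(H3). The values in parentheses do not use (A4). In the notation of Ref. [3], BR $=0.5$ applies to $V_{1L}$ and $V^0_{3L}$.

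| | arbitrary moments | Yang–Mills moments |
|---|---|---|
| BR $=0.5$, CMS data | 1.45 (1.40) | 1.87 |
| BR $=1$, CMS data | 1.66 (1.63) | 2.12 |
| BR $=1$, ATLAS data | 1.75 (1.70) | beyond the searched range |
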